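\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\A{{\mathcal A}}
\def\D{{\mathcal D}}
\def\F{{\mathcal F}}
\def\K{{\mathcal K}}
\def\LL{{\mathcal L}}
\def\N{{\mathcal N}}
\def\OO{{\mathcal O}}
\def\PP{{\mathcal P}}
\def\m{{\mathfrak m}}
\def\rh{{\mathcal{RH}}}
\DeclareMathOperator{\Ch}{Char}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\coker}{Coker}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\DR}{DR}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\def\rem{\refstepcounter{theorem}\paragraph{Remark \thetheorem}}
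\def\proof{\paragraph{Proof}}
\def\qed{\hfill$\Box$\par\medskip}
\def\inter#1{\subsection*{\hbox{}\hfill{\normalsize\slshape #1}\hfill\hbox{}}}

\begin{document}

\title{Moduli of regular holonomic $\D$-modules\\ with arbitrary singularities\\ and the Riemann-Hilbert morphism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Lambda$ be any closed conic Lagrangian subvariety of the cotangent bundle of a smooth projective variety. We define pre-$\D$-modules, which are $\OO$-coherent level structures on the regular holonomic $\D$-modules with characteristic variety in $\Lambda$. They form an algebraic stack, to which every algebraic family of such $\D$-modules lifts \'etale locally, and the semistable ones have a quasiprojective moduli scheme. The de Rham functor gives an analytic morphism from the whole of this scheme to the moduli scheme of perverse sheaves. For suitable numerical data, its restriction to an explicit open subset is a surjective local isomorphism.
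\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a smooth complex projective variety and $\Lambda\subset T^*X$ a closed conic Lagrangian subvariety. We study the moduli of the regular holonomic $\D_X$-modules with characteristic variety in $\Lambda$, and compare it with the moduli of the corresponding perverse sheaves. We refer to both as objects on $(X,\Lambda)$. No hypothesis is made on $\Lambda$.

When $\Lambda$ is the zero section, the problem was solved by Simpson [S]. As soon as there are singularities, a level structure is needed to obtain an algebraic moduli problem. For meromorphic connections it is a logarithmic lattice (Nitsure [N1]). Nitsure and Sabbah [NS] introduced pre-$\D$-modules for $\Lambda=T^*_XX\cup T^*_SX$, where $S$ is a smooth divisor. They constructed their moduli, and showed that where the residual eigenvalues are good, the Riemann-Hilbert correspondence is a {\sl spread} (a surjective local isomorphism) of analytic stacks. They left arbitrary singularities for a sequel. Nitsure [N2], [N3] went on to treat the conormal variety of the strata of a normal crossing divisor, and this is the most general case that we know of in the literature.

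For perverse sheaves more is known. Gelfand, MacPherson and Vilonen [GMV] describe them by quivers for any Whitney stratification of $X$. Haine, Porta and Teyssier [HPT] construct their moduli stack intrinsically, and Lampetti and Pernice [L], [LP] study its good moduli space. These works do not provide the de Rham side, whose algebraic structure is different, monodromy being a transcendental function of a differential equation.

We define pre-$\D$-modules on an arbitrary pair $(X,\Lambda)$, of any {\sl level} $q\ge1$, and prove the following.

(1) They form an algebraic stack (Theorem \ref{stack}), and the semistable ones with a given Hilbert polynomial have a quasiprojective coarse moduli scheme (Theorem \ref{moduli}).

(2) Every regular holonomic $\D$-module on $(X,\Lambda)$ comes from a good pre-$\D$-module. Such a structure extends \'etale locally, and uniquely, along any algebraic family of $\D$-modules (Theorem \ref{etale}).

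(3) The de Rham functor is represented by an analytic morphism $\rh$ on the whole stack and on the whole moduli scheme. The stack of good pre-$\D$-modules is a spread over the stack of perverse sheaves (Theorem \ref{rhstack}).

(4) For a suitable level and Hilbert polynomial, an explicit open subset of a single moduli {\sl scheme} is a spread over the entire moduli {\sl scheme} of perverse sheaves with given numerical data (Theorem \ref{main}).

Statement (4) does not follow from (3), even for a smooth divisor: on the good locus of the moduli scheme of [NS], the morphism $\rh$ can have fibres of positive dimension (Remark \ref{contract}). The level $q$ is introduced only for the sake of (4). Our pre-$\D$-modules depend on auxiliary choices, and in the normal crossing case they are not those of [NS] or [N2]. By (2), however, the \'etale local structure of the stack at a good point does not depend on the choices.

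The paper is arranged as follows. In section 2 we embed the $\D$-modules on $(X,\Lambda)$ fully faithfully in the connections on the complement of a discriminant. We use the Fourier transform of Brylinski [Br], with a nonintegral twist as in [DE] and in Katz's middle convolution [K]. The use of an embedding of high degree to make singularities visible on the dual space is found in [GMV] and [Be]. Section 3 defines pre-$\D$-modules by a factorization which imitates the relation $st=\theta$ of [NS], and section 4 compares their families with families of $\D$-modules. In section 5 we obtain the moduli scheme from Simpson's construction. Section 6 presents the moduli of perverse sheaves in the form that we need, and section 7 defines $\rh$. In section 8 we prove (4) by averaging over Deligne lattices, a device suggested by the parabolic Chern character of Iyer and Simpson [IS].

\paragraph{Conventions} We take $X$ connected and of positive dimension. Parameter schemes $T$ are of finite type over $\C$, and a point of $T$ is a closed point. In local arguments we write $T=\spec R$. We write $\Ch$ for the relative characteristic variety, the support of the graded module of a good filtration. A {\sl family of regular holonomic $\D$-modules on $(X,\Lambda)$} is a coherent $\D_{X\times T/T}$-module $M$, flat over $T$, with $\Ch(M)\subset\Lambda\times T$ and with regular fibres $M_t$.

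\section{From $\D$-modules to connections}

\inter{Odd modules}

Let $V$ be a vector space of dimension $N$, let $W$ be its Weyl algebra, and let $P$ be the space of lines in $V$. Call an $R\otimes W$-module {\sl odd} if the Euler vector field acts on it diagonalizably, with eigenvalues in $\frac12+\Z$. Where a linear form $u$ is nonzero, an odd module is the external product of a relative $\D$-module on a chart of $P$ with $\C[u^{\pm1}]u^{1/2}$. On a module supported at the origin the Euler field has integral eigenvalues, so the local cohomology of an odd module at the origin vanishes. Hence restriction to $V-0$ identifies the odd modules with the quasicoherent $R\otimes\D_P^{1/2}$-modules. Here $\D_P^{1/2}$ is the ring of differential operators twisted by $\OO(1/2)$, which is locally isomorphic to $\D_P$. This equivalence preserves finite generation, flatness over $R$, and base change.

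Let $K$ be odd and finitely generated, and let $K_k$ be its eigenspace for $k+\frac12$. Let $F$ be the order filtration defined by finitely many generating eigenvectors. The formula $B_lK_k=F_{\lfloor(l-k)/2\rfloor}K_k$ defines a good filtration for the Bernstein filtration of $W$, and it has the same graded module as $F$. So $\Ch(K)\subset V\times V^*\times T$ can be computed with either filtration.

Let $\Sigma\subset V\times V^*$ be closed, of dimension at most $N$, and stable under the scaling of each factor. We say that $K$ is {\sl of type $\Sigma$} if it is odd and finitely generated, with $\Ch(K)\subset\Sigma\times T$. This property passes to subquotients and is stable under base change.

\begin{lemma}\label{odd}
(1) There are commuting linear elements $z_1,\dots,z_N\in W$ such that every $K$ of type $\Sigma$ is finite over $R[z]$. It is then a coherent sheaf on $\mathbb A^N\times T$ with a connection relative to $T$, and it is a vector bundle if and only if $K$ is flat over $R$.

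(2) If $K$ is flat and of type $\Sigma$, and $T$ is connected, then the characteristic cycle of $K_t$ is independent of $t$, and $\Ch(K)=\Ch(K_t)\times T$.
\end{lemma}

\proof (1) The symplectic group is transitive on the lines of $V\times V^*$. So, for reasons of dimension, a general Lagrangian subspace meets $\Sigma$ at most in $0$. Let the $z_i$ be its equations. Then $\gr^BK$ is finite over $R[z]$, and hence so is $K$. Completing the $z_i$ to a symplectic basis gives $W=\C[z]\langle\partial_z\rangle$, which provides the connection. The fibres $K_t$ are therefore locally free over $\C[z]$, and the fibrewise criterion for flatness gives the last assertion.

(2) Suppose first that $R$ is a domain, finite over a polynomial subring $R_0$ in $d$ variables. As $K$ has no $R_0$-torsion, Bernstein's inequality over the fraction field of $R_0$ shows that every nonzero $R_0\otimes W$-submodule has a characteristic variety of dimension $N+d$. By the purity theorem of Gabber and Kashiwara ([Bj], Appendix IV), it follows that every component of $\Ch(K)$ has this dimension. Hence $\Ch(K)=\Sigma_0\times T$, where $\Sigma_0$ is a union of $N$-dimensional components of $\Sigma$. By generic flatness of $\gr K$, we have $\Sigma_0=\Ch(K_t)$ for general $t$.

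Next let $T$ be a smooth curve and $u$ a local equation of $t$. The spectral sequence of the filtered complex $u:K\to K$ shows that the characteristic cycle of $K_t$ is
$$[\coker(u\,|\gr K)]-[\Ker(u\,|\gr K)].$$
The coefficient here of a component $\Sigma'$ of $\Sigma_0$ is the multiplicity of $\gr K$ along $\Sigma'\times T$, which does not depend on $t$. Any two points of a connected $T$ are joined by a chain of images of smooth curves, so the first assertion holds in general. The second reduces to the case of a domain by filtering $R$ with quotients $R/\mathfrak p$ and tensoring with $K$. \qed

\inter{The transform}

Fix a very ample line bundle $L$ on $X$, and from now on put $V=H^0(X,L^4)$. Let $Z_f\subset X$ denote the zero scheme of $f\in V$. Let $\iota:C\hookrightarrow V^*-0$ be the punctured cone over $X$, with projection $\varpi:C\to X$. The squaring map $L^{-2}\to L^{-4}$ gives an \'etale double cover of $C$, hence a connection $\varepsilon$ of rank one on $C$ with monodromy $-1$ on the fibres of $\varpi$. For an $R\otimes\D_X$-module $M$ put
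$$\widetilde M=\Gamma\bigl(V^*-0,\ \iota_+(\varpi^*M\otimes\varepsilon)\bigr).$$
This is an odd module on $V^*$. Let $\Phi(M)$ be its Fourier transform, which is an odd module on $V$. Put
$$\Lambda^\vee=(V\times0)\ \cup\ \{(f,\xi)\in V\times C\ :\ f(\varpi\xi)=0,\ df(\varpi\xi)\in\Lambda\}.$$
This is a closed set of dimension $N$, stable under both scalings.

\begin{proposition}\label{phi}
The functor $\Phi$ is an equivalence from the coherent $R\otimes\D_X$-modules with $\Ch(M)\subset\Lambda\times T$ to the modules of type $\Lambda^\vee$. It is compatible with flatness and base change. When $R=\C$, the module $M$ is regular if and only if $\Phi(M)$ is.
\end{proposition}

\proof By Kashiwara's equivalence and the description of odd modules on charts, $M\mapsto\widetilde M$ is an equivalence onto the odd modules supported on $C\cup0$. The formulas for characteristic varieties under smooth inverse image and closed embedding turn the condition $\Ch(M)\subset\Lambda\times T$ into $\Ch(\widetilde M)\subset\Lambda^\vee\times T$, with the factors $V$ and $V^*$ exchanged. The Fourier transform is an isomorphism of Weyl algebras which preserves the Bernstein filtration and makes this exchange, up to sign. The last assertion is Brylinski's theorem that the Fourier transform of a monodromic regular holonomic module is regular ([Br], section 7). \qed

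Fix an algebraic Whitney stratification of $X$ whose conormal variety contains $\Lambda$. By Bertini's theorem there is a nonzero homogeneous polynomial $\Delta$ on $V$ such that every $f$ with $\Delta(f)\ne0$ vanishes transversally on each stratum. We take $\Delta$ divisible by a linear form $\ell$. Let $j:U\hookrightarrow V$ be the complement of $\Delta=0$, and let $Y^\circ$ be the image of $U$ in $P$. The form $\ell$ identifies $U$ with $Y^\circ\times\C^*$. Over $U$ the set $\Lambda^\vee$ is the zero section. So for $M$ as in Proposition \ref{phi} we can write
$$\Phi(M)|U=\ell^{1/2}G(M),$$
where $G(M)$ is a coherent sheaf on $Y^\circ\times T$ with a relative integrable connection. It is a vector bundle if $M$ is flat.

The next proposition is the reason for the choice of $L^4$. It would fail for $L^2$, already on the projective line.

\begin{proposition}\label{key}
A module of type $\Lambda^\vee$ which vanishes on $U$ is zero.
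\end{proposition}

\proof By Lemma \ref{odd}(1) and Nakayama's lemma we may assume that $R=\C$. Let $M\ne0$, and put $\K=\DR(M)$ and $\widetilde\K=\DR(\widetilde M)$. The generic rank of $\Phi(M)$ is the multiplicity of $T^*_0V^*$ in the characteristic cycle of $\widetilde M$. By Kashiwara's index theorem, it is the dimension of the vanishing cycles of $\widetilde\K$ at $0$ for a general linear form $f\in V$.

The stalk of $\widetilde\K$ at $0$ is zero, because the monodromy of the action of $\C^*$ is $-1$ and the origin is fixed. By homogeneity, the cohomology of the Milnor fibre can be computed on $C\cap\{f=1\}\simeq X-Z_f$. A twist of rank one does not affect Euler characteristics, so
\begin{equation}\label{rank}
\rk G(M)=\chi(X-Z_f,\K).
\end{equation}
The same construction can be made with $L^2$ in place of $L^4$. It shows that $\chi(X-Q,\K')\ge0$ for every perverse sheaf $\K'$ on $X$ and general $Q\in|L^2|$.

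Take general $Q_1,Q_2,\ldots\in|L^2|$, and let $\K_i$ be the restriction of $\K[-i]$ to $Q_1\cap\dots\cap Q_i$, extended by zero. It is perverse by transversality. We claim that
\begin{equation}\label{euler}
\chi(X-Z_f,\K)=\sum_{i\ge0}\chi(X-Q_{i+1},\K_i).
\end{equation}
Both sides are linear in the constructible function $x\mapsto\chi(\K_x)$. By resolution of singularities it suffices to treat $\K=Rg_*\C_S$, where $g:S\to X$ and $S$ is smooth and projective. Put $\eta=g^*c_1(L^2)$. By Bertini's theorem and the adjunction formula, (\ref{euler}) then reads
$$\int_S\frac{c(T_S)}{1+2\eta}=\sum_{i\ge0}\int_S\frac{(-\eta)^i\,c(T_S)}{(1+\eta)^{i+1}},$$
which is the sum of a geometric series.

All terms on the right of (\ref{euler}) are nonnegative. When $i$ is the dimension of the support of $\K$, the sheaf $\K_i$ is nonzero with finite support, and the term is positive. Hence $G(M)\ne0$. \qed

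\begin{corollary}\label{embed}
Let $R=\C$ and $\Ch(M)\subset\Lambda$. Then $\Phi(M)=j_{!*}(\ell^{1/2}G(M))$. The functor $G$ is exact and fully faithful, and its essential image is closed under subquotients. The module $M$ is regular if and only if $G(M)$ is.
\end{corollary}

\proof By Proposition \ref{key}, $\Phi(M)$ has no nonzero subquotient supported outside $U$, so it is the minimal extension. This gives full faithfulness and, with Proposition \ref{phi}, the criterion for regularity. A subconnection of $G(M)$ comes from its inverse image in $\Phi(M)$, which is again of type $\Lambda^\vee$. \qed

\section{Pre-$\D$-modules}

Put $n=N-1$. Fix a morphism $\pi:Y\to P$ from a smooth projective variety, which is an isomorphism over $Y^\circ$, such that $D=Y-Y^\circ$ is a divisor with simple normal crossings and components $D_1,\dots,D_m$. After blowing up the strata of $D$ in order of increasing dimension, we may assume that every nonempty intersection of the $D_i$ is connected. Write $\pi^*\{\ell=0\}=\sum d_iD_i$.

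A {\sl logarithmic connection} will mean a vector bundle $E$ on $Y$ with an action of the ring $\D_Y[\log D]$. A family of them is a vector bundle on $Y\times T$ with an action of the relative ring. We also call $E$ a {\sl lattice} of its restriction to $Y^\circ\times T$. The twist $\ell^{1/2}E$ is a module over the logarithmic operators twisted by $\pi^*\OO(1/2)$. Over the chart $u\ne0$ of $P$, it is $E$ with the connection $\nabla+\frac12\,d\log(\ell/u)$.

\begin{definition}\rm
The {\sl exponents} of $E$ along $D_i$ are the numbers $\alpha+d_i/2$, where $\alpha$ is an eigenvalue of the residue of $E$ along $D_i$. We call $E$ {\sl nonresonant} if no two exponents along the same $D_i$ differ by a nonzero integer. We call it {\sl good} if, in addition, no exponent is a nonzero integer.
\end{definition}

For a family $E$, form the direct image of twisted relative $\D$-modules
$$J(E)=\pi_+\bigl(\D_Y\otimes_{\D_Y[\log D]}\ell^{1/2}E\bigr).$$
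We regard it as a complex of odd modules on $V$. Its restriction to $U$ is $\ell^{1/2}E|U$. The inclusion $E\subset E(D)$ induces a morphism
$$\kappa:J(E)\to J(E(D)),$$
which is the identity over $U$. A logarithmic connection $E$ is {\sl admissible} if $J(E)$ and $J(E(D))$ are concentrated in degree zero. A family is admissible if its fibres are.

\begin{lemma}\label{J}
(1) There is a set $\Sigma\supset\Lambda^\vee$ as in section 2 such that, for every family $E$, the complex $J(E)$ is bounded with cohomology of type $\Sigma$. Its formation commutes with derived base change.

(2) Admissibility is a Zariski open condition. For an admissible family, $J(E)$ and $J(E(D))$ are flat modules placed in degree zero.

(3) A good $E$ is admissible, and then $\im\kappa=j_{!*}(\ell^{1/2}E|U)$.
\end{lemma}

\proof (1) We work on a chart of $P$, where the twist is trivial. The logarithmic Spencer complex $\D_Y\otimes\bigwedge^\bullet T_Y[\log D]\otimes E$ resolves $\D_Y\otimes_{\D_Y[\log D]}E$, because the symbols of a basis of $T_Y[\log D]$ form a regular sequence. So, as a complex of right modules, $J(E)$ is the image under $R\pi_*$ of a complex with terms
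$$\Omega_Y^{n+i}[\log D](-D)\otimes E\otimes\pi^*\D_P,\qquad -n\le i\le0.$$
These are induced from coherent sheaves which are flat over $T$. This gives boundedness, coherence and base change.

Filter by order. The graded complex is a twist of the Koszul complex of the tautological section of $\Omega^1_Y[\log D]$ on $(Y\times_PT^*P)\times T$. This section vanishes at $(y,\xi,t)$ exactly when $\pi^*\xi$ is conormal to the stratum of $(Y,D)$ through $y$. The image of the set of these $(y,\xi)$ in $T^*P$ is closed, conic and isotropic, and it bounds the characteristic varieties of the cohomology of $J(E)$. Take for $\Sigma$ the union of its pullback to $T^*(V-0)$ with $0\times V^*$ and $\Lambda^\vee$.

(2) Choose $z$ as in Lemma \ref{odd}. Recall that if the derived fibre at a point of a bounded complex with coherent cohomology lies in degree zero, then the complex is a vector bundle near that point. The cohomology modules of $J(E_t)$ are vector bundles on $\mathbb A^N$, so their vanishing can be tested at $z=0$. Applying the fact just recalled to the derived restriction of $J(E)$ to $0\times T$ gives openness. Applying it to $J(E)$ on $\mathbb A^N\times T$ gives flatness. The same holds for $E(D)$.

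(3) Locally in the classical topology, a nonresonant connection has the form $d+\sum R_i\,dx_i/x_i$ with constant commuting matrices $R_i$ ([De], II.5). It is thus a successive extension of external products of connections $x^\alpha$ in one variable, where $\alpha$ is an exponent. The module $\D/\D(x\partial_x-\alpha)$ is the $!$-extension from $x\ne0$ unless $\alpha$ is a negative integer. It is the $*$-extension unless $\alpha$ is a nonnegative integer. So for good $E$, the modules induced from $E$ and $E(D)$ are the $!$- and $*$-extensions from $Y^\circ$. Since $\pi$ is proper and $j$ is affine, $\kappa$ is the canonical map $j_!\to j_*$ between modules in degree zero. \qed

\begin{definition}\rm
A {\sl pre-$\D$-module of level $q$} on $(X,\Lambda)$ consists of

(1) a regular holonomic $\D$-module $M$ on $(X,\Lambda)$,

(2) an admissible logarithmic connection $E$ on $(Y,D)$,

(3) homomorphisms $c:J(E)\to\Phi(M)$ and $v:\Phi(M)\to J(E(D))$ such that $vc=\kappa$ and $c$ is an isomorphism over $U$,

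(4) lattices $E_1=E,E_2,\dots,E_q$ of $E|Y^\circ$ with $E_a\subset E_b(nD)$ for all $a,b$.

\noindent It is {\sl good} if $E_1$ is good and all the $E_a$ are nonresonant. Its {\sl rank} is the rank of $E$. A family consists of the same data with $M$ and the $E_a$ replaced by families.
\end{definition}

For $q=1$ item (4) is empty. By (3), the $E_a$ are lattices of $G(M)$.

Let $\A$ be the ring of $q\times q$ matrices with diagonal entries in $\D_Y[\log D]$ and other entries in $\OO_Y(-nD)\D_Y[\log D]$. Giving a tuple $(E_a)$ as in (4) is the same as giving an $\A$-module $F=\bigoplus E_a$ which is a vector bundle. Indeed the diagonal idempotents recover the $E_a$, and the other entries recover the inclusions. The same holds for families. These $\A$-modules form an algebraic stack, affine and of finite type over the stack of vector bundles on $Y$.

\begin{theorem}\label{stack}
The functor which sends a pre-$\D$-module to $F$ is a closed immersion into the open substack of locally free $\A$-modules on which $E_1$ is admissible. In particular, the pre-$\D$-modules of level $q$ form an algebraic stack locally of finite type.
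\end{theorem}

\proof Let $E$ be an admissible family over $T$. By Lemmas \ref{odd} and \ref{J}, $\kappa$ is a horizontal map of vector bundles on $\mathbb A^N\times T$.

Suppose that $(M,c,v)$ is given. The modules $\coker c$ and $\Ker v_t$ are of type $\Lambda^\vee$ and vanish on $U$, so they are zero by Proposition \ref{key}. Hence $c$ is surjective and $v$ is the inclusion of a subbundle. Thus $\Phi(M)=\im\kappa$, the triple $(M,c,v)$ is unique up to unique isomorphism, and we have

(i) $\coker\kappa$ is flat over $T$,

(ii) $\Ch(\im\kappa_t)\subset\Lambda^\vee$ for all $t$.

\noindent Conversely, (i) implies that $\im\kappa$ is flat and commutes with base change. Then (ii) and Lemma \ref{odd}(2) show that it is of type $\Lambda^\vee$. So it equals $\Phi(M)$ for a flat $M$, whose fibres are regular by Corollary \ref{embed}.

It remains to show that (i) and (ii) define a closed subscheme of $T$. As $\coker\kappa$ has a connection, its Fitting ideals in $R[z]$ are stable under the $\partial/\partial z_i$, and so are extended from $R$. Therefore (i) is represented by a finite disjoint union of locally closed subschemes of $T$. By Lemma \ref{odd}(2), condition (ii) selects some of its connected components. We obtain a monomorphism $Z\to T$ of finite type, and it suffices to prove that it is proper.

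Let $T'$ be a smooth connected curve over $T$, of which a dense open subset maps to $Z$. The image $K$ of $\kappa_{T'}$ is a submodule of a flat module, so it is flat over the curve $T'$. By Lemma \ref{odd}(2) it is of type $\Lambda^\vee$. Hence $K=\Phi(M)$, and the fibres of $M$ are regular as before. This extends the map to $Z$ to all of $T'$. \qed

Thus a pre-$\D$-module is determined by $\OO$-coherent data, which are subject to algebraic equations.

\section{From $\D$-modules to pre-$\D$-modules}

We use Deligne's theorem ([De], II.5) in the following form. For each $i$ choose a set of representatives of $\C/\Z$. Then a regular connection on $Y^\circ$ has a unique lattice with exponents in these sets, and this lattice is an exact functor of the connection. Moreover, by the local normal form, two nonresonant lattices of the same connection satisfy $E\subset E'$ if and only if $\alpha-\alpha'\ge0$ whenever $\alpha$ and $\alpha'$ are exponents of $E$ and $E'$ along the same $D_i$ with $\alpha-\alpha'\in\Z$.

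\inter{Infinitesimal rigidity}

\begin{lemma}\label{artin}
Let $R$ be an Artin local ring, and $G$ an $R$-flat family of connections on $Y^\circ$ with regular closed fibre.

(1) A nonresonant lattice of the closed fibre lifts uniquely to a family of lattices of $G$. Inclusions between such lattices lift.

(2) Suppose that, after forgetting the action of $R$, the connection $G$ lies in the image of the functor of Corollary \ref{embed}. Then the lift of a good lattice underlies a family of pre-$\D$-modules of level one.
\end{lemma}

\proof (1) As a connection over $\C$, $G$ is a successive extension of copies of its closed fibre, so it is regular. Its Deligne lattice with the given exponents is an $R$-module by functoriality. By exactness it is flat and has the given closed fibre. Any other lift has the same exponents, so it is equal to this one. Inclusions are detected by the exponents.

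(2) By Lemma \ref{J}(3), applied over $\C$, and Corollary \ref{embed}, the module $K=\im\kappa$ is of type $\Lambda^\vee$. Since $J(E(D))$ is flat,
$${\rm Tor}_1^R(\coker\kappa,\C)=\Ker\bigl(K\otimes_R\C\to J(E(D))\otimes_R\C\bigr).$$
This is of type $\Lambda^\vee$ and vanishes on $U$, so it is zero. Hence conditions (i) and (ii) in the proof of Theorem \ref{stack} hold. \qed

\inter{Algebraic families}

\begin{theorem}\label{etale}
(1) Every regular holonomic $\D$-module on $(X,\Lambda)$ underlies a good pre-$\D$-module of any given level.

(2) Let $M$ be a family of regular holonomic $\D$-modules on $(X,\Lambda)$ over $T$, and let $t\in T$. Every structure of good pre-$\D$-module on $M_t$ extends to a structure of family of pre-$\D$-modules on $M$ over an \'etale neighbourhood of $t$. Two such extensions agree on a smaller neighbourhood.
\end{theorem}

\proof For (1), let every $E_a$ be the lattice of $G(M)$ whose exponents have real parts in $[0,1)$, and use Lemma \ref{J}(3) and Corollary \ref{embed}. For (2), put $G=G(M)$, and let $G_*$ be its direct image on $Y\times T$. Let $\m\subset R$ be the ideal of $t$.

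\smallskip
{\sl Step 1. There is an $\OO$-coherent submodule $H\subset G_*$, stable under $\D_Y[\log D]$, which restricts to $G$.} We do not ask that $H$ be flat.

This property of relative connections is stable under extensions. Indeed, let $H'$ and $H''$ be such submodules for a subobject and for the quotient. Lift $H''$ to a coherent subsheaf $H_0$. The subsheaf $H_0+T_Y[\log D]H_0$ is coherent and maps onto $H''$, so it lies in $H_0+H'(eD)$ for some $e$. The latter sheaf is then stable. By filtering $R$, we may therefore assume that $R$ is a domain.

Choose any coherent $H_0\subset G_*$ which restricts to $G$, and put $H=\D_Y[\log D]H_0$. All the data are defined over a countable algebraically closed subfield of $\C$. The fibre at a very general point of $T$ is obtained from the generic fibre of this model by an extension of fields. That fibre is regular, so there the image of $H_0$ lies in a Deligne lattice. Hence $H$ is coherent over the generic point of $T$.

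Since $Y^\circ\times T$ is affine, $G_*$ embeds as an $\OO$-module in $\OO_{Y\times T}(*D)^s$ for some $s$. We have just shown that $H$ has poles of bounded order $e$ over the generic point of $T$. As $\OO(*D)/\OO(eD)$ has no $R$-torsion, this bound holds everywhere. So $H$ is coherent.

\smallskip
{\sl Step 2. A nonresonant lattice $E_t$ of $G_t$ extends over an \'etale neighbourhood.} (For Deligne's construction over complete local rings, compare [HS].) Lemma \ref{artin} gives compatible lattices $E^{(k)}$ of $G/\m^kG$. By Grothendieck's existence theorem, they come from a family $\widehat E$ of logarithmic connections over the completion $\widehat R$.

The residue of $H/\m H$ along $D_i$ is an endomorphism of a coherent sheaf on a projective variety, so it is killed by a nonzero polynomial $b_i$. Then $b_i^k$ kills the residue of $H/\m^kH$. Let $e$ be the least integer such that $H$ maps into $E^{(k)}(eD_i)$ at the generic point of $D_i$. The induced map on $D_i$ is nonzero and commutes with the residues. So $\alpha-e$ is a root of $b_i$ for some eigenvalue $\alpha$ of the residue of $E_t$. This bounds $e$ independently of $k$.

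For a fixed large $e$ we thus have compatible horizontal maps $H/\m^kH\to E^{(k)}(eD)$. They come from a horizontal map $H\otimes_R\widehat R\to\widehat E(eD)$. On $Y^\circ\times\spec\widehat R$ this is a map of vector bundles of the same rank. Its determinant is horizontal, so its zero set is the inverse image of a closed subset of $\spec\widehat R$. This subset misses the closed point, so it is empty. Hence $\widehat E$ is a lattice of $G\otimes_R\widehat R$.

The functor of lattices of $G$ on $R$-algebras is locally of finite presentation. Artin approximation ([A], Theorem 1.12) therefore gives a lattice over an \'etale neighbourhood of $t$, with fibre $E_t$.

\smallskip
{\sl Step 3.} Let $E'$ and $E''$ be two families of lattices of $G$. An inclusion $E'\subset E''$ which holds modulo every power of $\m$ holds over a neighbourhood of $t$. This follows from Krull's theorem applied to $E'\to E''(eD)/E''$, and from the properness of $Y$. With Lemma \ref{artin}(1), it gives uniqueness, and also the inclusions $E_a\subset E_b(nD)$ between the lattices provided by Step 2.

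Near $t$ the family $E_1$ is admissible. By Lemma \ref{artin}(2), the closed subscheme of Theorem \ref{stack} contains every infinitesimal neighbourhood of $t$, hence an open neighbourhood. So $E_1$ underlies a family of pre-$\D$-modules, with $\D$-module $M'$ say, and $G(M')=G(M)$. By Proposition \ref{key}, both $\Phi(M)$ and $\Phi(M')$ embed in their common localization along $\Delta$. The quotient of their sum by either of them vanishes, by the same proposition. Hence $M'=M$. \qed

\section{Semistability and moduli for pre-$\D$-modules}

Fix an ample line bundle $\OO_Y(1)$. The {\sl Hilbert polynomial} of a pre-$\D$-module of level $q$ is
$$h(k)=\frac1q\sum_{a=1}^q\chi\bigl(Y,E_a(k)\bigr).$$
Let $\A_0=\OO_Y$. Let $\A_1\subset\A$ be the sum of the matrices of order zero and the scalar matrices in $T_Y[\log D]$, and put $\A_i=\A_1^i$. Since $[\A_1,\A_0]\subset\A_0$, this makes $\A$ a sheaf of rings of differential operators in the sense of [S].

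Recall that a torsion free coherent $\A$-module is semistable if no nonzero submodule has a larger ratio of Hilbert polynomial to rank. By Theorem 4.7 of [S], the semistable modules with a given Hilbert polynomial are parametrized by a quasiprojective scheme $Q$, which carries a locally universal family and an action of a special linear group. There is a quasiprojective good quotient $\phi:Q\to\mathcal M$, which is their coarse moduli scheme. The closed orbit in the fibre of $\phi$ through $F$ is that of the Jordan-H\"older graded module $\gr F$.

\begin{definition}\rm
A pre-$\D$-module is {\sl semistable} if its $\A$-module $F$ is semistable, and $\gr F$ is locally free with admissible first summand. Two semistable pre-$\D$-modules are {\sl S-equivalent} if their modules $\gr F$ are isomorphic.
\end{definition}

\rem\label{sub} For a good pre-$\D$-module the condition on $\gr F$ is automatic. Indeed, by exactness of Deligne's construction, the saturated submodules of $F$ are the sums of the Deligne lattices of the subconnections of $E|Y^\circ$, taken with the exponents of the $E_a$. So $\gr F$ is locally free and has the same exponents as $F$.

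\begin{theorem}\label{moduli}
Semistability is a Zariski open condition. The semistable pre-$\D$-modules on $(X,\Lambda)$ of level $q$ and Hilbert polynomial $h$ have a quasiprojective coarse moduli scheme $\PP(q,h)$. Its points are the S-equivalence classes.
\end{theorem}

\proof Let $Q'\subset Q$ be the complement of the open set where $F$ is locally free and $E_1$ is admissible. It is closed and invariant, so $\mathcal M'=\mathcal M-\phi(Q')$ is open. A module $F$ lies over $\mathcal M'$ exactly when $\gr F$ is not in $Q'$. This proves openness.

By Theorem \ref{stack}, the pre-$\D$-modules define a closed invariant subscheme $Q''\subset\phi^{-1}(\mathcal M')$, whose quotient stack is the stack of semistable pre-$\D$-modules. As the group is linearly reductive, $Q''$ has a good quotient $\PP(q,h)$, which is a closed subscheme of $\mathcal M'$. A good quotient is categorical, so this is a coarse moduli scheme. The description of its points is inherited from $\mathcal M$. \qed

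\section{Finite descriptions and moduli for perverse sheaves}

Fix $y_0\in Y^\circ$ and put $\Gamma=\pi_1(Y^\circ,y_0)$. For a representation $\rho$ of $\Gamma$, let $\LL_\rho$ be the local system on $U=Y^\circ\times\C^*$ with monodromy $\rho$ on the first factor and $-1$ on the second.

\begin{definition}\rm
A {\sl finite description} is a finite dimensional representation $\rho$ of $\Gamma$ such that $j_{!*}(\LL_\rho[N])$ has singular support in $\Lambda^\vee$.
\end{definition}

To a perverse sheaf $\DR(M)$ on $(X,\Lambda)$ we attach the monodromy of $G(M)$. By Proposition \ref{phi}, Corollary \ref{embed} and the Riemann-Hilbert correspondence, this is an equivalence onto the category of finite descriptions, and that category is closed under subquotients. The rank $r$ of $\rho$ is given by (\ref{rank}), so it depends only on the characteristic cycle. It will be our numerical datum.

\begin{proposition}\label{betti}
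There is a closed invariant subscheme $A_r\subset\Hom(\Gamma,GL_r)$ with the following property. For an Artin local ring $R$, a representation $\Gamma\to GL_r(R)$ lies in $A_r(R)$ if and only if its underlying complex representation is a finite description. The points of the affine scheme $\F_r=A_r/\!/GL_r$ are the Jordan-H\"older classes of perverse sheaves on $(X,\Lambda)$ with numerical datum $r$.
\end{proposition}

\proof Choose an algebraic Whitney stratification of $V$ with connected strata, one of which is $U$. For each stratum $S$, let $\mu_S$ be the functor of normal Morse data at a general conormal vector. With the usual shift, it is exact on the perverse sheaves constructible for this stratification, and takes them to vector spaces. It kills such a sheaf if and only if $T^*_SV$ is not contained in its singular support ([KS], chapter X).

Let $\rho$ be the universal representation. The complexes $\mu_S(j_!\LL_\rho[N])$ and $\mu_S(Rj_*\LL_\rho[N])$ are computed by cochains on finite cell complexes with coefficients in $\LL_\rho$. So they are perfect and commute with base change. Their derived fibres lie in degree zero, because $j$ is affine. Hence they are vector bundles on $\Hom(\Gamma,GL_r)$.

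Let $A_r$ be the common zero scheme of the canonical maps between these bundles, for the strata with $T^*_SV\not\subset\Lambda^\vee$. Over an Artin ring, the image of the map attached to $S$ is $\mu_S(j_{!*}\LL_\rho[N])$, by exactness. This gives the stated property. The last assertion holds because finite descriptions are closed under subquotients and direct sums. \qed

As in [NS], we have defined families of perverse sheaves through their finite descriptions. The next proposition, which is not used later, shows that the result is intrinsic. By Theorem 1 of [HPT], the complexes of sheaves of $R$-modules which are constructible for our stratification of $X$, with perfect stalks and perverse derived fibres, form an algebraic stack locally of finite type. The Euler characteristics of the stalks are locally constant on it. So the conditions on the singular support and on $r$ define an open and closed substack ${\bf Perv}_r(X,\Lambda)$.

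\begin{proposition}
The stack ${\bf Perv}_r(X,\Lambda)$ is isomorphic to $[A_r/GL_r]$.
\end{proposition}

\proof Let $\K$ be a family over $R$, and identify $X-Z_f$ with $C\cap\{f=1\}$. By transversality and Thom's isotopy lemma, the perfect complexes $R\Gamma_c(X-Z_f,\K\otimes\varepsilon)$ form a locally constant complex on $U$, compatible with base change.

For $R=\C$ this complex is naturally $\LL_\rho$, where $\rho$ is the finite description of $\K$. Indeed $\DR$ takes the Fourier transform of monodromic modules to the Fourier-Sato transform [Br]. Up to the normalizing shift, the stalk of the latter at $f$ is $R\Gamma_c(\{{\rm Re}\,f\ge0\},\widetilde\K)$. The hyperplane $f=0$ contributes nothing, as the monodromy is $-1$. The remainder is the product of $\{f=1\}$ with a closed half plane minus its origin.

For any $R$ we therefore obtain a representation of $\Gamma$ in a projective module. This gives a morphism to $[A_r/GL_r]$, since the equations of $A_r$ can be checked over Artin rings. Over an Artin local ring $R$, a point of either stack is a flat $R$-module object in the abelian category of perverse sheaves on $(X,\Lambda)$. So the morphism is an equivalence on all such points. It is then representable, \'etale and bijective on points, hence an isomorphism. \qed

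\section{Riemann-Hilbert morphism}

Let $\N_r$ be the stack of pre-$\D$-modules of level $q$ and rank $r$, together with a basis of the fibre of $E$ at $y_0$. A horizontal homomorphism between two families is determined by its value at $y_0$. So the linear scheme of such homomorphisms is a closed subscheme of the bundle of homomorphisms of the fibres. It follows that $\N_r$ is an algebraic space whose diagonal is an immersion, and it has an associated analytic space. The stack of pre-$\D$-modules of rank $r$ is $[\N_r/GL_r]$. The good points form an open subset for the classical topology.

We shall use the fact that a good quotient by a semisimple group is a universal categorical quotient in the category of analytic spaces ([S], Proposition 5.5). It applies to $Q''\to\PP(q,h)$, and to $A_r\to\F_r$ because the scalars act trivially.

\begin{theorem}\label{rhstack}
(1) The de Rham functor is represented by an analytic morphism $\rh:[\N_r/GL_r]\to[A_r/GL_r]$, defined at every point. It induces an analytic morphism $\rh:\PP(q,h)\to\F_r$, where $r$ is the rank determined by $h$.

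(2) On the good locus, $\rh:\N_r\to A_r$ is a surjective local isomorphism. Thus the stack of good pre-$\D$-modules is a spread over the stack of perverse sheaves on $(X,\Lambda)$.
\end{theorem}

\proof (1) The monodromy of $E|Y^\circ$ depends holomorphically on parameters ([De], I.2.23). It gives an equivariant analytic morphism $\N_r\to\Hom(\Gamma,GL_r)$. Over an Artin ring we have $E|Y^\circ=G(M)$, where $M$ is regular holonomic on $(X,\Lambda)$ as a module over $\C$. So every Artinian point is sent into $A_r$, by Proposition \ref{betti}, and the morphism factors through $A_r$. By construction it sends a pre-$\D$-module to the finite description of $\DR(M)$. Choosing bases locally on $Q''$ gives an invariant analytic morphism $Q''\to\F_r$, which descends to $\PP(q,h)$.

(2) Surjectivity is Theorem \ref{etale}(1). Let $x$ be a good point, and let $\rho\in A_r(R)$ be a deformation of $\rh(x)$ over an Artin local ring. It is the monodromy of a unique $R$-flat regular connection with a basis at $y_0$. By Lemma \ref{artin}, the lattices of $x$ lift uniquely to this connection, and the lifts form a family of pre-$\D$-modules. So $\rh$ induces an isomorphism of completed local rings at $x$, and is a local isomorphism there. \qed

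\section{The Riemann-Hilbert morphism on the moduli scheme}

Two things must be checked in passing from stacks to schemes. A perverse sheaf must have a semistable level structure, and S-equivalence must agree on the two sides. The second is not automatic.

\rem\label{contract} Let $X$ be the projective line and $S$ a set of four points. Consider the logarithmic connections of rank one with residues $(\frac14,\frac14,\frac14,\frac14)$ and $(\frac13,\frac13,-\frac13,-\frac13)$. Their degrees are $-1$ and $0$. Let $\rho_1$ and $\rho_2$ be their monodromies. The space ${\rm Ext}^1(\rho_2,\rho_1)$ has dimension $-\chi(X-S)=2$, so there is a projective line of pairwise nonisomorphic nonsplit extensions. Their Deligne lattices with the above residual eigenvalues are stable, since the only saturated subconnection of rank one has slope $-1<-\frac12$. They give distinct points of the good locus of the moduli scheme of [NS], and all have the same image in the moduli scheme of perverse sheaves. So the spread theorem in section 8 of [NS] has to be read as a statement about stacks. Such contractions are familiar from the theory of Painlev\'e VI [IIS].

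\bigskip
We avoid this by choosing the lattices $E_a$ so that all subquotients have the same normalized Hilbert polynomial.

\inter{Averages of Deligne lattices}

For a representation $\rho$ of $\Gamma$ and $w\in\mathbb R^m$, let $E^w(\rho)$ be the lattice with monodromy $\rho$ whose exponents along $D_i$ have real parts in $[w_i,w_i+1)$. Let $\lambda$ be the probability measure on the cube $[-n,0]^m$ for which the $w_i$ are independent, each being a sum of $n$ independent uniform variables on $[-1,0]$. Its density is positive in the interior of the cube.

\begin{lemma}\label{average}
There is a polynomial $p\in\Q[k]$ such that, for every $\rho$,
$$\int\chi\bigl(Y,E^w(\rho)(k)\bigr)\,d\lambda(w)=\rk(\rho)\,p(k).$$
As $w$ runs through the cube and $\rho$ through the representations of rank at most $r$, the bundles $E^w(\rho)$ have only finitely many Hilbert polynomials.
\end{lemma}

\proof For a logarithmic connection $E$ with residues $R_i$, the formula of Esnault and Viehweg ([EV], Appendix B) reads
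$${\rm ch}(E)=\sum_{\nu\in\mathbb N^m}\frac{(-1)^{|\nu|}}{\nu!}\,{\rm Tr}(R_1^{\nu_1}\cdots R_m^{\nu_m})\,[D_1]^{\nu_1}\cdots[D_m]^{\nu_m}.$$
The trace is taken at any point of the intersection of the $D_i$ with $\nu_i>0$, and the term is zero if this intersection is empty.

Fix $\rho$ and a nonresonant lattice. Let $\alpha=(\alpha_{i,s})$ be the vector listing the distinct eigenvalues of each $R_i$. Every other nonresonant lattice has eigenvalues $\alpha+e$ for an integer vector $e$, and every $e$ occurs. The multiplicities of the joint eigenvalues of the residues are those of the commuting local monodromies, so they do not depend on $e$. Hence the Chern character of the lattice is $\Psi(\alpha+e)$, where $\Psi$ is a polynomial with coefficients in $H^*(Y,\Q)$. In $\Psi(y)$, each trace is replaced by a sum of $\rk(\rho)$ monomials $\prod_iy_{i,s_i}^{\nu_i}$.

We first eliminate the imaginary parts. A Chern character is real, so $\Psi(\alpha+e)=\Psi(\bar\alpha+e)$ for all integer vectors $e$. Therefore $\Psi$ is invariant under translation by $\alpha-\bar\alpha$. Being a polynomial, it is invariant under all complex multiples of this vector. Thus
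$$\Psi(\alpha+e)=\Psi({\rm Re}\,\alpha+e).$$
For $E^w(\rho)$ with $w$ in the cube, the entries of ${\rm Re}\,\alpha+e$ are bounded independently of $\rho$. So in bounded rank the Hilbert polynomials have bounded coefficients. They take integer values and have degree $n$, so they are finite in number.

Now fix a real number $\beta$, and let $x$ be the element of $\beta+\Z$ in $[w_i,w_i+1)$. It takes a given value $x_0\in\beta+\Z$ with probability $g(x_0)$, where $g$ is the convolution of the density of $w_i$ with the indicator function of $[0,1]$. The Fourier transform of $g$ is $(\sin\pi\xi/\pi\xi)^{n+1}$ times an exponential. It vanishes to order $n+1$ at the nonzero integers. Poisson summation gives the classical identity for splines
$$\sum_{x\in\beta+\Z}x^\nu g(x)=\int x^\nu g(x)\,dx\qquad(0\le\nu\le n).$$
So the moments of $x-d_i/2$ of order at most $n$ are rational and independent of $\beta$.

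Only terms with $|\nu|\le n$ occur in $\Psi$, and the $w_i$ are independent. The mean of each monomial $\prod_iy_{i,s_i}^{\nu_i}$ is therefore a rational number which depends only on $\nu$. So the mean of ${\rm ch}(E^w(\rho))$ is $\rk(\rho)$ times a fixed rational class, and the Riemann-Roch theorem completes the proof. \qed

Consider a good pre-$\D$-module with finite description $\rho$. Each subquotient $\rho'$ of $\rho$ has Deligne lattices $E_a(\rho')$ with exponents among those of $E_a$. Let $h(\rho')$ be the mean of their $q$ Hilbert polynomials. It is additive in exact sequences.

\begin{definition}\rm
A pre-$\D$-module is {\sl balanced} if it is good and $h(\rho')=\rk(\rho')\,p$ for every irreducible subquotient $\rho'$ of its finite description.
\end{definition}

By Remark \ref{sub}, a balanced pre-$\D$-module of rank $r$ is semistable, with Hilbert polynomial $rp$. The characteristic polynomials of the residues are invariant functions on $Q''$, so they descend to the moduli scheme. Being balanced depends only on them and on the image under $\rh$. It therefore defines a subset $\PP^{b}\subset\PP(q,rp)$.

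\begin{proposition}\label{balance}
For each $r$ there is an integer $q_0\ge1$ such that, for every multiple $q$ of $q_0$, every finite description of rank $r$ comes from a balanced pre-$\D$-module of level $q$.
\end{proposition}

\proof Let $\rho$ be given, with irreducible constituents $\rho_1,\dots,\rho_l$. Cut the cube along the hyperplanes where $w_i$ is congruent modulo $\Z$ to the real part of an exponent along $D_i$. We get at most $(nr+1)^m$ open boxes $B$. On each of them the lattices $E^w(\rho)$ and $E^w(\rho_s)$ are constant, and we denote them by $E^B(\rho)$ and $E^B(\rho_s)$. Consider the equations
$$\sum_Bc_B=1,\qquad\sum_Bc_B\,\chi\bigl(Y,E^B(\rho_s)(k)\bigr)=\rk(\rho_s)\,p(k)\quad(1\le s\le l),$$
as identities in $k$. They form a linear system in the $c_B$ with rational coefficients. By Lemma \ref{average} it has the positive real solution $c_B=\lambda(B)$, so it has a positive rational solution. By the same lemma, only finitely many systems occur as $\rho$ varies. Choose one positive rational solution of each, and let $q_0$ be a common denominator.

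Now let $E_1,\dots,E_q$ list the lattices $E^B(\rho)$, each repeated $qc_B$ times. Take for $E_1$ the lattice of a box which meets $(-1,0)^m$. Then $E_1$ is good, so it defines a pre-$\D$-module by Lemma \ref{artin}(2). Congruent exponents of $E_a$ and $E_b$ differ by at most $n$, so $E_a\subset E_b(nD)$. The equations say that this pre-$\D$-module is balanced. \qed

\inter{The spread theorem}

\begin{theorem}\label{main}
Let $X$ be a smooth projective variety, let $\Lambda\subset T^*X$ be any closed conic Lagrangian subvariety, and let $r\ge1$. For every $q$, the balanced locus $\PP^b$ is open in the quasiprojective scheme $\PP(q,rp)$ for the classical topology, and
$$\rh:\PP^b\to\F_r$$
is a local isomorphism of analytic spaces. If $q_0$ divides $q$, it is surjective. Thus $\PP^b$ is then a spread over the whole moduli scheme of perverse sheaves on $(X,\Lambda)$ with numerical datum $r$.
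\end{theorem}

\proof Surjectivity is Proposition \ref{balance}. Let $x\in\PP^b$, and let $\Omega_{a,i}$ be the union of the open discs of radius $\delta$ around the exponents of $E_a$ along $D_i$ at $x$. Choose $\delta$ so small that each $\Omega_{a,i}$ injects into $\C/\Z$, and no $\Omega_{1,i}$ contains a nonzero integer. The image of $\Omega_{a,i}$ in $\C/\Z$ does not depend on $a$.

For $0\le s\le r$, let $\Theta_s\subset\F_s$ be the set of classes whose local monodromies admit exponents in the $\Omega_{a,i}$. It is open. Let $\widetilde\Theta_s$ be its inverse image in $A_s$. Every $\rho\in\widetilde\Theta_s$ has unique lattices $E_a(\rho)$ with exponents in the $\Omega_{a,i}$. They satisfy the required inclusions, because the differences of congruent exponents are the same as at $x$. By Lemma \ref{artin}(2) they form a good pre-$\D$-module. So $\rh$ maps the open set of points of $\N_s$ with exponents in the $\Omega_{a,i}$ bijectively onto $\widetilde\Theta_s$. By Theorem \ref{rhstack} this map is an isomorphism of analytic spaces. Denote its inverse by $\sigma_s$.

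The Hilbert polynomial of $\sigma_s(\rho)$ is an invariant locally constant function on $\widetilde\Theta_s$. It descends to a locally constant function on $\Theta_s$. Let $\Theta_s'\subset\Theta_s$ be the closed subset where it differs from $sp$.

The direct sum map $\F_s\times\F_{r-s}\to\F_r$ is proper for the classical topology. Indeed, if the class of $\rho'\oplus\rho''$ stays in a compact set, then the eigenvalues of each element of $\Gamma$ stay bounded, and so do its traces in $\rho'$ and $\rho''$. Finitely many such traces generate the coordinate rings of $\F_s$ and $\F_{r-s}$. The inverse image of $\Theta_r$ under this map is $\Theta_s\times\Theta_{r-s}$. Hence the set
$$\Theta=\Theta_r-\bigcup_{s=1}^r\{\rho'\oplus\rho''\ :\ \rho'\in\Theta_s',\ \rho''\in\Theta_{r-s}\}$$
is open. Its inverse image $\widetilde\Theta\subset A_r$ consists exactly of those $\rho\in\widetilde\Theta_r$ for which $\sigma_r(\rho)$ is balanced. In particular $\rh(x)\in\Theta$.

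Let $\PP'\subset\PP(q,rp)$ be the open set of points which have exponents in the $\Omega_{a,i}$ and image in $\Theta$. Then $x\in\PP'\subset\PP^b$, which proves that $\PP^b$ is open.

Balanced pre-$\D$-modules are semistable, so $\sigma_r$ induces an invariant analytic morphism $\widetilde\Theta\to\PP'$. It descends to a morphism $\sigma:\Theta\to\PP'$. Since $\sigma_r$ is inverse to $\rh$, the composite $\rh\circ\sigma$ agrees with the identity after pullback to $\widetilde\Theta$. For the same reason, $\sigma\circ\rh$ agrees with the identity after pullback to the inverse image of $\PP'$ in $Q''$, as one sees by choosing bases locally. Both quotients are categorical for analytic morphisms, so both composites are the identity. Hence $\rh:\PP'\to\Theta$ is an isomorphism. \qed

\section*{References}\addcontentsline{toc}{section}{References}
\begingroup\parindent0pt\parskip3pt

[A] Artin, M.: Algebraic approximation of structures over complete local rings. Publ. Math. I.H.E.S. 36 (1969) 23-58.

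[Be] Beilinson, A.: Constructible sheaves are holonomic. Selecta Math. 22 (2016) 1797-1819.

[Bj] Bj\"ork, J.-E.: {\sl Analytic $\D$-modules and applications}. Kluwer, 1993.

[Br] Brylinski, J.-L.: Transformations canoniques, dualit\'e projective, th\'eorie de Lefschetz, transformations de Fourier et sommes trigonom\'etriques. Ast\'erisque 140-141 (1986) 3-134.

[DE] D'Agnolo, A. and Eastwood, M.: Radon and Fourier transforms for $\D$-modules. Adv. Math. 180 (2003) 452-485.

[De] Deligne, P.: {\sl \'Equations diff\'erentielles \`a points singuliers r\'eguliers}. Lecture Notes in Math. 163, Springer, 1970.

[EV] Esnault, H. and Viehweg, E.: Logarithmic de Rham complexes and vanishing theorems. Invent. Math. 86 (1986) 161-194.

[GMV] Gelfand, S., MacPherson, R. and Vilonen, K.: Perverse sheaves and quivers. Duke Math. J. 83 (1996) 621-643.

[HPT] Haine, P., Porta, M. and Teyssier, J.-B.: The derived moduli of perverse sheaves. arXiv:2606.27790.

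[HS] Hai, P.H. and dos Santos, J.P.: Regular-singular connections on relative complex schemes. Ann. Sc. Norm. Super. Pisa 24 (2023) 1327-1366.

[IIS] Inaba, M., Iwasaki, K. and Saito, M.-H.: Moduli of stable parabolic connections, Riemann-Hilbert correspondence and geometry of Painlev\'e equation of type VI, part I. Publ. RIMS 42 (2006) 987-1089.

[IS] Iyer, J. and Simpson, C.: The Chern character of a parabolic bundle, and a parabolic Reznikov theorem in the case of finite order at infinity. arXiv:math/0612144.

[K] Katz, N.: {\sl Rigid local systems}. Princeton University Press, 1996.

[KS] Kashiwara, M. and Schapira, P.: {\sl Sheaves on manifolds}. Springer, 1990.

[L] Lampetti, E.: Good moduli for moduli of objects. arXiv:2510.23835.

[LP] Lampetti, E. and Pernice, M.: (Quasi-)affineness of perverse character varieties. arXiv:2605.25069.

[N1] Nitsure, N.: Moduli of semistable logarithmic connections. J. Amer. Math. Soc. 6 (1993) 597-609.

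[N2] Nitsure, N.: Moduli of regular holonomic $\D$-modules with normal crossing singularities. Duke Math. J. 99 (1999) 1-39.

[N3] Nitsure, N.: Moduli of regular holonomic $\D_X$-modules with natural parabolic stability. Adv. Stud. Pure Math. 45 (2006) 189-221.

[NS] Nitsure, N. and Sabbah, C.: Moduli of pre-$\D$-modules, perverse sheaves and the Riemann-Hilbert morphism - I. Math. Ann. 306 (1996) 47-73; arXiv:alg-geom/9503021.

[S] Simpson, C.: Moduli of representations of the fundamental group of a smooth projective variety - I. Publ. Math. I.H.E.S. 79 (1994) 47-129.

\endgroup
\end{document}
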